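\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\sgn}{sgn}

\title{Unions of Translates and the Voronoi Nerve:\\ Ellipsoids and Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a convex body, let $Z$ be a finite set of sites, and let $N$ be the nerve of the Voronoi diagram that the convex distance function of $K$ defines on $Z$. If $K$ is a ball, only the faces of $N$ are needed in inclusion-exclusion:
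\[
\mu_d\Bigl(\bigcup_{z\in Z}(z-K)\Bigr)=\sum_{I\in N}(-1)^{|I|+1}\mu_d\Bigl(\bigcap_{z\in I}(z-K)\Bigr).
\]
Which other bodies have this property? Shelley and Tartakovsky conjectured that, for $d\ge3$, every strictly convex body other than an ellipsoid violates the formula on an open set of configurations. We prove their conjecture and answer the question for all convex bodies, assuming neither smoothness nor strict convexity. The formula holds for almost every $Z$ if and only if $d\le2$, or $K$ is an ellipsoid, or $K$ is a simplex. In every other case it fails on a set of positive measure already with $d+2$ sites, and this number is optimal for every smooth $K$. The proof combines the Brouwer degree with a mixed difference that rules out cancellation among the errors.
\end{abstract}

\section{Introduction}

We are concerned with computing the volume of a union $\bigcup_i(z_i-K)$ of $m$ translates of a convex body $-K\subset\R^d$. Inclusion-exclusion does this with exponentially many terms. For balls, Naiman and Wynn \cite{NW92} showed that one may discard every term that does not belong to the nerve of the Voronoi diagram of the sites $z_i$; see also \cite{Ed}. They later obtained reduced formulas for arrangements of simplices and orthants \cite{NW01}.

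Shelley and Tartakovsky \cite{ST} asked when the same reduction is valid for a strictly convex body $K$ and the Voronoi diagram of its convex distance function. They proved that it always is in the plane, and they found one body in each dimension $d\ge3$ for which it is not. They conjectured that in dimensions $d\ge3$ it fails on an open set of configurations for \emph{every} strictly convex body that is not an ellipsoid. We prove this conjecture as part of a classification of all convex bodies.

Our notation is as follows. A \emph{convex body} is a compact convex set with nonempty interior. It is \emph{smooth} if each boundary point has only one supporting hyperplane. We place the origin in $\Int K$ and put $p(x)=\min\{r\ge0:x\in rK\}$. A \emph{configuration} is a tuple $Z=(z_0,\dots,z_{m-1})\in(\R^d)^m$ of distinct \emph{sites}. Its Voronoi cells and their nerve are
\[
V_i=\{x:p(z_i-x)\le p(z_j-x)\text{ for all }j\},\qquad
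N(Z)=\Bigl\{I\ne\emptyset:\ \bigcap_{i\in I}V_i\ne\emptyset\Bigr\}.
\]
As in \cite{ST}, $Z$ is in \emph{general position} if no face of $N(Z)$ has more than $d+1$ elements. This is so for Lebesgue almost every $Z$ (Lemma \ref{lem:generic}). Writing $\mu_d$ for volume and $\phi_I(Z)=\mu_d\bigl(\bigcap_{i\in I}(z_i-K)\bigr)$, the reduced formula is
\begin{equation}\label{main}
\mu_d\Bigl(\bigcup_i(z_i-K)\Bigr)=\sum_{I\in N(Z)}(-1)^{|I|+1}\phi_I(Z).
\end{equation}
Our main result determines when it holds.

\begin{theorem}\label{thm1}
Let $K\subset\R^d$ be a convex body. Formula \eqref{main} holds for every $m$ and almost every configuration of $m$ sites if and only if $d\le2$, or $K$ is an ellipsoid, or $K$ is a simplex. For ellipsoids and simplices it holds for every configuration.
\end{theorem}

The substance of Theorem \ref{thm1} is the failure of \eqref{main} for all remaining bodies, which we prove in the following more precise form.

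\begin{theorem}\label{thm2}
Let $d\ge3$, let $K\subset\R^d$ be a convex body that is neither an ellipsoid nor a simplex, and let $m\ge d+2$.
\begin{enumerate}
\item[(a)] Formula \eqref{main} fails on a subset of $(\R^d)^m$ of positive measure.
\item[(b)] If $K$ is strictly convex, there is a nonempty open $U\subset(\R^d)^m$ such that \eqref{main} fails for every $Z\in U$ in general position.
\item[(c)] If $K$ is smooth, or if $m\ge m_0(d)$, there is a nonempty open $U\subset(\R^d)^m$ such that \eqref{main} fails for every $Z\in U$. Here $m_0(d)$ depends only on $d$.
\end{enumerate}
The bound $m\ge d+2$ is sharp for every smooth $K$: in that case \eqref{main} holds whenever the sites are affinely independent.
\end{theorem}

Part (b) proves the conjecture of \cite{ST} with openness understood among configurations in general position. Part (c) proves it with openness understood in $(\R^d)^m$. For nonsmooth $K$ we do not know whether $m_0(d)$ in (c) can be lowered to $d+2$.

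Formula \eqref{main} has a pointwise counterpart \cite{NW92,ST}. Let $Z_x=\{i:z_i\in K+x\}$ and
\[
\chi_x=\sum_{I\in N(Z),\ I\subseteq Z_x}(-1)^{|I|+1}.
\]
The right side of \eqref{main} equals $\int\chi_x\,dx$, so \eqref{main} holds if $\chi_x=1$ almost everywhere on the union. Using the Fubini--Pick form, Shelley and Tartakovsky showed that the identity $\chi_x\equiv1$ singles out ellipsoids among strictly convex $C^4$ bodies in $\R^3$ \cite[Theorem 1.2]{ST}. Theorem \ref{thm2}(a) and Proposition \ref{prop:pos} remove all three restrictions.

\begin{corollary}
Let $K\subset\R^d$ be a convex body, $d\ge3$. Then $\chi_x=1$ throughout $\bigcup_i(z_i-K)$ for every $Z$ in general position if and only if $K$ is an ellipsoid or a simplex.
\end{corollary}

The proof of Theorem \ref{thm2} has two parts. The first is geometric. A \emph{homothet} of $K$ is a set $x+rK$ with \emph{center} $x$ and \emph{ratio} $r>0$. It is \emph{circumscribed} about a tuple of points if they all lie on its boundary.

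\begin{theorem}\label{thm3}
Let $K\subset\R^d$ be a convex body, $d\ge3$. Almost every $(d+1)$-tuple in $\R^d$ has at most one circumscribed homothet of $K$ if and only if $K$ is an ellipsoid or a simplex.
\end{theorem}

Examples of tetrahedra with several circumscribed homothets are well known \cite{IKLM}, and Beltramo and Skraba \cite{BS} showed that for the cube in $\R^3$ the nerve can have the wrong homology. It is also known that, for $d\ge3$, only ellipsoids have the property that $\partial K\cap\partial H$ lies in a hyperplane for every homothet $H\ne K$ \cite{Go,So15}. Thus any other body has two homothets circumscribed about \emph{some} affinely independent $(d+1)$-tuple. We need a set of such tuples of positive measure, and the simplex shows that this is a different requirement.

The second part deals with the obstacle identified in \cite{ST}: the errors $1-\chi_x$ may have both signs and could integrate to zero. We take $d+1$ sites with two circumscribed homothets and add a site that lies in only one of them. A mixed difference in the first $d+1$ sites then removes every term of the error but one, and that term has a definite sign.

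Section \ref{sec:prelim} collects facts about circumscribed homothets. Section \ref{sec:pos} treats the cases in which \eqref{main} holds. Theorem \ref{thm3} is proved in Section \ref{sec:thm3} and Theorem \ref{thm2} in Section \ref{sec:thm2}, which completes the proof of Theorem \ref{thm1}.

\section{Preliminaries}\label{sec:prelim}

For $d=1$ the body $K$ is a simplex, which Proposition \ref{prop:pos} handles directly. The lemmas of this section assume $d\ge2$. The Euclidean unit ball is denoted by $\B$.

Following \cite{ST}, a \emph{witness} of an index set $I$ is a homothet that has the sites $z_i$, $i\in I$, on its boundary and no site in its interior. Then $I\in N(Z)$ exactly when $I$ has a witness. Hence $N(Z)$ is unchanged if $K$ is translated, if one invertible linear map is applied to both $K$ and $Z$, or if a map $w\mapsto\lambda w+b$ with $\lambda>0$ is applied to $Z$ alone.

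Let $L=K^\circ$ be the polar body, so that $p$ is the support function of $L$. For $y\ne0$ the subdifferential of $p$ at $y$ is
\[
G(y)=\{a\in L:\ip{a}{y}=p(y)\}.
\]
The sets $G(y)$, $y\in\partial K$, are exactly the proper exposed faces of $L$. We call $y$ \emph{regular} if $G(y)$ is a single point, the \emph{normal} $n(y)=\nabla p(y)$. We use the following standard facts \cite[Sections 18, 23 and 25]{Ro}.
\begin{enumerate}
\item[(F1)] The derivative of $p$ at $y$ in the direction $\xi$ is $\max_{a\in G(y)}\ip{a}{\xi}$.
\item[(F2)] Almost every point of $\partial K$ is regular. For $y\in\partial K$, the face $G(y)$ is the convex hull of the limits of $n(w)$ along sequences of regular points $w\in\partial K$ tending to $y$. If $K$ is smooth, $n$ is continuous.
\item[(F3)] Every extreme point of a convex body is a limit of exposed points (Straszewicz).
\end{enumerate}

For a tuple $Y=(y_0,\dots,y_k)$ with $k\ge1$, define $F_Y:\R^d\to\R^k$ by
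\[
F_Y(x)=\bigl(p(y_0-x)-p(y_i-x)\bigr)_{i=1}^k .
\]
Its zeros are the \emph{circumcenters} of $Y$. If the $y_i$ are not all equal, these are the centers of the circumscribed homothets. A circumcenter $x$ is \emph{transverse} if each $y_i-x$ is regular and the normals $n_i=n(y_i-x)$ are affinely independent. For $d+1$ points we put
\[
D(y_0,\dots,y_d)=\det(y_1-y_0,\dots,y_d-y_0),
\]
which is an affine function of each argument.

\begin{lemma}\label{lem:persist}
Let $x$ be a transverse circumcenter of $Y$ and let $O$ be a neighborhood of $x$. After any sufficiently small perturbation of $Y$ and $K$, there is still a circumcenter in $O$. If $k=d$, then $x$ is an isolated zero of $F_Y$, and the Brouwer degree of $F_Y$ on small balls about $x$ is $\sgn D(n_0,\dots,n_d)$.
\end{lemma}
\begin{proof}
The map $F_Y$ is differentiable at $x$, and its derivative has the independent rows $n_i-n_0$. Restrict $F_Y$ to a $k$-flat through $x$ on which the derivative is invertible. On small spheres about $x$, the straight homotopy from $F_Y$ to its linear part has no zero, so the two maps have the same degree $\pm1$. The degree is stable under uniformly small perturbations.
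\end{proof}

\begin{lemma}\label{lem:generic}
Almost every $(d+2)$-tuple has no circumcenter. For almost every $(d+1)$-tuple, all circumcenters are transverse.
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $K$ be smooth or strictly convex, and let $W\subset\partial K$ be an open neighborhood of an exposed point of $K$. Then no hyperplane contains the normals at all regular points of $W$.
\end{lemma}

These two lemmas are proved in Appendix \ref{app:A}. The next one is a form of the known topological argument showing that every simplex can be inscribed in a homothet of a smooth body; see Gromov \cite{Gr} and Makeev \cite{Ma}.

\begin{lemma}\label{lem:infinity}
Let $K$ be smooth and let $Y$ be an affinely independent $(d+1)$-tuple. Then $F_Y$ has degree $\sgn D(Y)$ on all large balls about the origin. In particular, $Y$ has a circumscribed homothet.
\end{lemma}
\begin{proof}
Let $M$ be the matrix with rows $y_i-y_0$. The map $n$ is continuous and homogeneous of degree zero, so the mean value theorem gives $F_Y(x)=-Mn(-x)+o(1)$ as $\norm{x}\to\infty$. The main term is bounded away from zero. Since $\ip{-n(-x)}{x}=p(-x)>0$, the map $x\mapsto-n(-x)$ has degree one on spheres. Thus the degree of $F_Y$ is $\sgn\det M$.
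\end{proof}

Along a convergent sequence of configurations, a face of the nerve can be lost in the limit only if its witnesses become unbounded.

\begin{lemma}\label{lem:closed}
Suppose that $K_k\to K$ and $Z^k\to Z$, and that $I$ has witnesses of bounded ratio for the pairs $(K_k,Z^k)$. Then $I\in N(Z)$.
\end{lemma}
\begin{proof}
The centers of the witnesses are bounded, and any limit point of them lies in $\bigcap_{i\in I}V_i$.
\end{proof}

Large witnesses can be excluded by adding distant sites, which we call \emph{guards}.

\begin{lemma}\label{lem:guards}
There is a number $q(d)$ with the following property. Given $K$, a bounded set $S$ and $q\ge q(d)$, there are $q$ guards, as far from $S$ and from each other as we wish, open neighborhoods of these guards, and a number $s$, such that every homothet of ratio at least $s$ that meets $S$ contains one of the neighborhoods. The same holds for the homothets of all bodies sufficiently close to $K$.
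\end{lemma}
\begin{proof}
By John's theorem and an affine change of coordinates, we may assume $\frac12\B\subset K'\subset2d\,\B$ for all $K'$ close to $K$. Choose a set $Q\subset\R^d\setminus\{0\}$ of $q$ points such that each point of $2d\,\B$ is within $\frac14$ of $Q$. This is possible for all $q\ge q(d)$. The guards are the points of $sQ$, with $s$ large.

A homothet of $K'$ of ratio at least $s$ containing $z\in S$ can be shrunk towards $z$ to a homothet $x+sK'\ni z$. Then $(x-z)/s\in2d\,\B$, so $\norm{x-sg}\le s/4+\norm z$ for some $g\in Q$. For large $s$ this gives $sg+\B\subset x+\frac s2\B\subset x+sK'$.
\end{proof}

\section{Proof of Theorem \ref{thm1} for Ellipsoids, Simplices and $d\le2$}\label{sec:pos}

The first proposition is essentially known. For balls it is due to Naiman and Wynn \cite{NW92}. For simplices see \cite{NW01}; when ties are allowed, the nerve is the analogue of the Buchberger complex of Olteanu and Welker \cite{OW}. We include the short proofs in order to cover all configurations.

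\begin{proposition}\label{prop:pos}
If $K$ is an ellipsoid or a simplex, then $\chi_x=1$ for every configuration $Z$ and every $x\in\bigcup_i(z_i-K)$.
\end{proposition}
\begin{proof}
For an ellipsoid we may take $K=\B$, and the cells are then convex polyhedra. Let $i\in Z_x$, $y\in V_i$ and $j\notin Z_x$. The affine function $w\mapsto\norm{w-z_j}^2-\norm{w-z_i}^2$ is positive at $x$ and nonnegative at $y$, so $[x,y)$ misses $V_j$. Hence $\bigcup_{i\in Z_x}V_i$ is star-shaped about $x$. Its intersection with a large cube has Euler characteristic $1$, and by additivity this number is $\chi_x$.

Now let $K=\{w:\ip{a_j}{w}\le1,\ 0\le j\le d\}$ be a simplex. For $I\ne\emptyset$ put
\[
\Delta_I=\bigl\{w:\ip{a_j}{w}\le\max_{i\in I}\ip{a_j}{z_i},\ 0\le j\le d\bigr\}.
\]
This is a point if $|I|=1$ and a homothet otherwise, and it lies in every homothet that contains the sites of $I$. Therefore $I\in N(Z)$ if and only if $\Int\Delta_I$ contains no site. If $I\subseteq Z_x$ is nonempty and $I\notin N(Z)$, take the least $j$ with $z_j\in\Int\Delta_I$. Then $j\in Z_x$, and adding $j$ to $I$ or removing it leaves $\Delta_I$ unchanged. This pairs off the nonfaces in $Z_x$ with opposite signs, so $\chi_x=\sum_{\emptyset\ne I\subseteq Z_x}(-1)^{|I|+1}=1$.
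\end{proof}

In the plane we rely on \cite[Proposition 4.5]{ST}: if $K\subset\R^2$ is strictly convex and $Z$ is in general position, then $\chi_x=1$ on the union. We extend this by approximation.

\begin{proposition}\label{prop:plane}
If $K\subset\R^2$ is any convex body, then \eqref{main} holds for almost every $Z$.
\end{proposition}
\begin{proof}
The segments in $\partial K$ have only countably many directions. By this and Lemma \ref{lem:generic}, we may assume that no two sites differ by a vector in such a direction, that no four sites have a circumcenter, and that all circumcenters of triples are transverse. Fix $x$ in the union and on none of the boundaries $\partial(z_i-K)$. It suffices to show $\chi_x=1$.

Choose a witness of each maximal face of $N(Z)$. By maximality, all other sites lie outside it. Add guards from Lemma \ref{lem:guards}, with $S$ a neighborhood of the sites, that lie outside these witnesses and outside $K+x$. Take strictly convex bodies $K_k\to K$, and configurations $Z^k$ in general position for $K_k$ that converge to the enlarged configuration. Let $N_k$ consist of the faces of the nerve of $(K_k,Z^k)$ that contain no guard. By Lemmas \ref{lem:guards} and \ref{lem:closed}, $N_k\subseteq N(Z)$ for large $k$.

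Conversely, the chosen witnesses of triples persist by Lemma \ref{lem:persist}. For a maximal pair $\{i,j\}$, the chord $[z_i,z_j]$ passes through the interior of the witness. So $F_{(z_i,z_j)}$ changes sign at its center in the direction $z_j-z_i$, and this witness persists by the intermediate value theorem. Thus $N_k=N(Z)$ for large $k$. Also, for large $k$, the sites of $Z^k$ in $K_k+x$ are those indexed by $Z_x$. The result of \cite{ST} applied to $(K_k,Z^k)$ now gives $\chi_x=1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:thm3}

\subsection{Overview}

For an ellipsoid, every affinely independent $(d+1)$-tuple has exactly one circumscribed homothet. For a simplex, a circumscribed homothet with a transverse center has one of the $d+1$ points on each facet, so it is the smallest homothet containing them. With Lemma \ref{lem:generic}, this proves one direction of Theorem \ref{thm3}.

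For the rest of the section, let $d\ge3$ and assume:
\begin{enumerate}
\item[(U)] Almost every $(d+1)$-tuple has at most one circumcenter.
\end{enumerate}
We first convert (U) into a sign condition on normals. We then use the following lemma twice: on $L$, to show that $K$ is a simplex or is smooth, and on $K$, to show that a smooth $K$ is strictly convex. Blaschke's theorem on shadow boundaries finishes the proof.

\begin{lemma}\label{lem:extreme}
Let $C\subset\R^d$, $d\ge3$, be a convex body that is not strictly convex. Suppose that no hyperplane spanned by exposed points of $C$ strictly separates the endpoints of a segment contained in $\partial C$. Then either $C$ is a simplex, or
\begin{equation}\label{cross}
C=o+\conv\{e_1,-\lambda_1e_1,\dots,e_d,-\lambda_de_d\}
\end{equation}
for a point $o$, a basis $e_1,\dots,e_d$ and numbers $\lambda_i>0$.
\end{lemma}

We prove this in Appendix \ref{app:B}.

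\subsection{Signs}

\begin{lemma}\label{lem:sign}
Let $Y\in(\partial K)^{d+1}$, and let $\Omega$ be an open ball about $0$ with $F_Y\ne0$ on $\partial\Omega$. If $a_i\in G(y_i)$ and $D(a_0,\dots,a_d)\ne0$, then
\[
\sgn D(a_0,\dots,a_d)=\deg(F_Y,\Omega,0).
\]
\end{lemma}
\begin{proof}
Call the two sides $\tau$ and $\delta$. By (F2), and because $D$ is affine in each argument, there are tuples $Y'$ of regular points of $\partial K$, arbitrarily close to $Y$, with $\sgn D(n(y_0'),\dots,n(y'_d))=\tau$. Choose $Y'$ so close to $Y$ that $F_{Y'}$ has degree $\delta$ on $\Omega$. The origin is a transverse circumcenter of $Y'$, so $F_{Y'}$ has degree $\tau$ on a smaller ball $\Omega'$ about $0$. Its degree on $\Omega\setminus\overline{\Omega'}$ is therefore $\delta-\tau$. If $\delta\ne\tau$, every tuple near $Y'$ has a circumcenter in $\Omega'$ and another in $\Omega\setminus\overline{\Omega'}$, contrary to (U).
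\end{proof}

\begin{corollary}\label{cor:faces}
Let $G_0,\dots,G_d$ be proper exposed faces of $L$. Suppose that the only affine function on $\R^d$ whose maximum on each $G_i$ is $0$ is the zero function. Then $D$ does not take both signs on $G_0\times\dots\times G_d$.
\end{corollary}
\begin{proof}
Write $G_i=G(y_i)$ with $y_i\in\partial K$. By Lemma \ref{lem:sign}, it is enough to show that $0$ is an isolated zero of $F_Y$. Otherwise there are nonzero circumcenters $x_k\to0$ with $-x_k/\norm{x_k}\to\xi$. By (F1) and the Lipschitz continuity of $p$,
\[
\max_{a\in G_i}\ip{a}{\xi}=\lim_{k\to\infty}\frac{p(y_i-x_k)-1}{\norm{x_k}},
\]
and the right side is a number $c$ independent of $i$. The function $\ip{\cdot}{\xi}-c$ contradicts the hypothesis.
\end{proof}

\subsection{Nonsmooth Bodies}

\begin{proposition}\label{prop:nonsmooth}
If $K$ satisfies \textup{(U)} and is not smooth, then $K$ is a simplex.
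\end{proposition}
\begin{proof}
Some $G(y)$ has more than one point, so $L$ is not strictly convex. Suppose that exposed points $a_1,\dots,a_d$ of $L$ span a hyperplane strictly separating the endpoints of a segment in $\partial L$. Let $G_0$ be a proper exposed face containing the segment, and let $G_i=\{a_i\}$ for $i\ge1$. A nonzero affine function vanishing at $a_1,\dots,a_d$ takes both signs on $G_0$. So Corollary \ref{cor:faces} applies, and the function $D(\cdot,a_1,\dots,a_d)$ contradicts it.

Thus $L$ satisfies the hypotheses of Lemma \ref{lem:extreme}. If $L$ is a simplex, so is $K$. It remains to exclude \eqref{cross}. In affine coordinates with origin $o$, consider the following faces of that polytope:
\[
G_0=[e_1,e_2],\qquad G_1=[-\lambda_1e_1,-\lambda_2e_2],\qquad G_2=\{-\lambda_3e_3\},\qquad G_i=\{e_i\}\quad(3\le i\le d).
\]
Let $\ell$ be affine with maximum $0$ on each of them. It vanishes at $e_3$ and $-\lambda_3e_3$, so it is linear. Then $G_0$ and $G_1$ force $\ell(e_1)=\ell(e_2)=0$, and hence $\ell=0$. So Corollary \ref{cor:faces} applies again.

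The points of $G_2,\dots,G_d$ affinely span $\lin(e_3,\dots,e_d)$. Consequently $D(a,b,-\lambda_3e_3,e_3,\dots,e_d)$ is a fixed nonzero multiple of the $2\times2$ determinant formed by the $e_1$ and $e_2$ coordinates of $a$ and $b$. That determinant equals $-\lambda_2$ for $(a,b)=(e_1,-\lambda_2e_2)$, and $\lambda_1$ for $(a,b)=(e_2,-\lambda_1e_1)$. This contradicts the corollary.
\end{proof}

\subsection{Smooth Bodies}

We use Blaschke's characterization of ellipsoids in its classical form; see \cite{Bu,Gru} and the survey \cite{So19}.

\begin{theorem}[Blaschke]\label{thm:blaschke}
Let $K\subset\R^d$, $d\ge3$, be a smooth, strictly convex body. If for every $v\ne0$ the shadow boundary $\{y\in\partial K:\ip{n(y)}{v}=0\}$ lies in a hyperplane, then $K$ is an ellipsoid.
\end{theorem}

\begin{proposition}\label{prop:smooth}
If $K$ satisfies \textup{(U)} and is smooth, then $K$ is an ellipsoid.
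\end{proposition}
\begin{proof}
Lemmas \ref{lem:infinity} and \ref{lem:sign} give
\begin{equation}\label{orient}
D(y_0,\dots,y_d)\,D\bigl(n(y_0),\dots,n(y_d)\bigr)\ge0\qquad\text{for all }y_0,\dots,y_d\in\partial K.
\end{equation}

\emph{Step 1: $K$ is strictly convex.} Let $[y,y']\subset\partial K$. By smoothness $n(y)=n(y')$. Suppose that exposed points $y_1,\dots,y_d$ span a hyperplane strictly separating $y$ from $y'$. By Lemma \ref{lem:spread} we can move these points slightly along $\partial K$, one after another, so that $n(y),n(y_1),\dots,n(y_d)$ are affinely independent. The separation persists. Then the products in \eqref{orient} for $y_0=y$ and $y_0=y'$ are nonzero and of opposite signs, which is impossible. So if $K$ were not strictly convex, Lemma \ref{lem:extreme} would make it a polytope, contrary to smoothness.

\emph{Step 2: shadow boundaries are flat.} Fix $v\ne0$, and let $K'$ be the orthogonal projection of $K$ to $v^\perp$. Take a $(d-1)$-simplex of maximal volume in $K'$, and let $y_1,\dots,y_d\in K$ project to its vertices. These points are affinely independent. By maximality, the hyperplane of $v^\perp$ through a vertex and parallel to the opposite facet supports $K'$. Hence $y_i\in\partial K$, and the $n(y_i)$ lie in $v^\perp$ and are outer facet normals of the simplex bounded by these $d$ supporting hyperplanes. They span $v^\perp$, and the coefficients of a nontrivial linear relation among them all have the same sign. They are therefore affinely independent, with affine hull $v^\perp$.

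It follows that $D(a,n(y_1),\dots,n(y_d))=c\ip{a}{v}$ for all $a$, with $c\ne0$. The affine function $f=c\,D(\cdot,y_1,\dots,y_d)$ is not constant, and \eqref{orient} says that $f(y)\ip{n(y)}{v}\ge0$ on $\partial K$. By Step 1, $n:\partial K\to\partial L$ is a homeomorphism, so $\ip{n(\cdot)}{v}$ takes both signs near each of its zeros. Thus $f$ vanishes on the shadow boundary, and Theorem \ref{thm:blaschke} applies.
\end{proof}

Propositions \ref{prop:nonsmooth} and \ref{prop:smooth} prove Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

\subsection{Overview}

Let $d\ge3$ and $m\ge d+2$, and let $K$ be neither an ellipsoid nor a simplex. By ordinary inclusion-exclusion, the left side of \eqref{main} minus the right side is
\[
E(Z)=\sum_{I\ne\emptyset,\ I\notin N(Z)}(-1)^{|I|+1}\phi_I(Z).
\]
Put $J=\{0,\dots,d\}$ and $T=\{0,\dots,d+1\}$. We say that $Z$ is \emph{split} by the homothet $H=x_0+rK$ if the following conditions hold.
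\begin{enumerate}
\item[(S1)] $J\in N(Z)$.
\item[(S2)] $z_0,\dots,z_d\in\partial H$ and $z_{d+1}\in\Int H$.
\item[(S3)] If $z_0,\dots,z_d\in\partial(x+rK)$ and $z_{d+1}\in x+rK$, then $p(x_0-x)<r/2$.
\item[(S4)] $(z_j-rK)\cap(z_i-rK)=\emptyset$ whenever $j\notin T$ and $i\ne j$.
\end{enumerate}
The essential conditions are the first two: $J$ has a witness, but it also has a circumscribed homothet that is not a witness. The definition is invariant under applying a map $w\mapsto\lambda w+b$, $\lambda>0$, to both $Z$ and $H$. In this way we can always arrange $H=K$ without changing the nerve.

Let $N_T(Z)=\{I\in N(Z):I\subseteq T\}$. For a fixed family $N$ of subsets of $T$, define the continuous function
\[
E_N(Z)=\sum_{\emptyset\ne I\subseteq T,\ I\notin N}(-1)^{|I|+1}\phi_I(Z).
\]
Singletons always belong to the nerve. So if $Z$ is split by $K$, then (S4) gives
\begin{equation}\label{local}
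E(Z')=E_{N_T(Z')}(Z')\qquad\text{for all }Z'\text{ near }Z.
\end{equation}
We will construct an open set of split configurations, show that $E_N$ cannot vanish on almost all of a neighborhood of one that is split by $K$, and finally pass to a subset on which $N_T$ is constant.

\subsection{Construction}

\begin{lemma}\label{lem:split}
There are points $z_0,\dots,z_{d+1}$ with the following property. If the remaining sites of $Z$ are sufficiently far from these points and from each other, then every configuration in a neighborhood of $Z$ is split.
\end{lemma}
\begin{proof}
By Theorem \ref{thm3} and Lemma \ref{lem:generic}, some tuple $(z_0,\dots,z_d)$ of distinct points has at least two circumcenters, and has only transverse ones. Choose two circumscribed homothets, and let $r$ be the larger of their ratios. Let $X$ be the set of centers of all circumscribed homothets of ratio $r$. It is compact, and discrete by Lemma \ref{lem:persist}, so it is finite.

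We claim that there are $x_0\in X$, a point $z_{d+1}$ interior to $H=x_0+rK$, and a circumscribed homothet $H'$, such that
\begin{equation}\label{onlyone}
z_{d+1}\notin H'\qquad\text{and}\qquad z_{d+1}\notin x+rK\quad\text{for all }x\in X\setminus\{x_0\}.
\end{equation}
If $X=\{x_0\}$, there is a circumscribed $H'$ of ratio less than $r$, and we take $z_{d+1}\in\Int H\setminus H'$. If $|X|\ge2$, choose a linear functional whose maximum over $X$ is attained at a single point $x_0$. Take $z_{d+1}\in\Int H$ at which this functional is close enough to its maximum over $H$, and let $H'=x+rK$ for any other $x\in X$. This proves the claim.

Place the remaining sites outside $H'$ and so that (S4) holds. By Lemma \ref{lem:persist}, for $Z'$ tending to $Z$, the first $d+1$ sites of $Z'$ have circumscribed homothets tending to $H$ and to $H'$. For $Z'$ close to $Z$, the second is a witness of $J$, and the first satisfies (S2) and (S4). If the first violated (S3) along a sequence $Z'\to Z$, the offending centers would have a limit point $x\in X$ with $z_{d+1}\in x+rK$ and $p(x_0-x)\ge r/2$. This contradicts \eqref{onlyone}.
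\end{proof}

\subsection{Mixed Differences}

\begin{proposition}\label{prop:mixed}
Let $Z$ be split by $K$, and let $N$ be a family of subsets of $T$ with $J\in N$ and $T\notin N$. Then $Z$ is not a Lebesgue density point of the set $\{E_N=0\}$.
\end{proposition}
\begin{proof}
Fix $c>0$ with $p\le\frac14$ on $c\B$. For small $\varepsilon>0$, choose any points
\begin{equation}\label{choices}
z_i^\pm\in(1\pm\varepsilon)z_i+c\varepsilon\B\quad(i\in J),\qquad z_j'\in z_j+c\varepsilon\B\quad(j\notin J).
\end{equation}
For $s\in\{+,-\}^J$, let $Z^s$ be the configuration with sites $z_i^{s_i}$ and $z_j'$, and let $|s|$ be the number of plus signs in $s$.

If $I$ omits some $i\in J$, then $\phi_I(Z^s)$ does not depend on $s_i$, so $\sum_s(-1)^{|s|}\phi_I(Z^s)=0$. The only subsets of $T$ containing $J$ are $J$ and $T$, and of these only $T$ occurs in $E_N$. Hence
\begin{equation}\label{mixed}
\sum_s(-1)^{|s|}E_N(Z^s)=(-1)^{d+1}\int_{\R^d}\one_K(z_{d+1}'-x)\prod_{i\in J}\bigl(\one_K(z_i^--x)-\one_K(z_i^+-x)\bigr)\,dx .
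\end{equation}
We show that, for all small $\varepsilon$, the integral is positive for every choice in \eqref{choices}.

Suppose the integrand is nonzero at $x$. Then $p(z_i-x)=1+O(\varepsilon)$ for $i\in J$, and $p(z_{d+1}-x)\le1+O(\varepsilon)$, with constants independent of the choices. By (S3) and compactness, $p(-x)<\frac12$ once $\varepsilon$ is small. Put $\theta=(1-\varepsilon)/(1+\varepsilon)$, and define $w_i$ by
\[
z_i^-=\theta z_i^++(1-\theta)w_i .
\]
We have $\norm{z_i^--\theta z_i^+}\le2c\varepsilon$ and $1-\theta\ge\varepsilon$, so $\norm{w_i}\le2c$. Thus $p(w_i-x)\le p(w_i)+p(-x)<1$. By convexity, $z_i^+-x\in K$ implies $z_i^--x\in K$. So no factor in \eqref{mixed} is negative at $x$, and the integrand is nonnegative everywhere.

On the other hand, by (S2),
\[
p(z_i^-)\le1-\tfrac34\varepsilon,\qquad p(z_i^+)\ge1+\tfrac34\varepsilon,\qquad p(z_{d+1}')<1 .
\]
So the integrand equals $1$ near $x=0$, and the integral is positive.

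Therefore, for every choice in \eqref{choices}, at least one $E_N(Z^s)$ is nonzero. Make the choices independently and uniformly at random. For some $s$, the probability that $E_N(Z^s)\ne0$ is at least $2^{-d-1}$. Now $Z^s$ is uniformly distributed on a product of $m$ balls of radius $c\varepsilon$, which lies within distance $C\varepsilon$ of $Z$ for a constant $C$. Thus, for all small $\varepsilon$, the set $\{E_N\ne0\}$ fills at least a fixed positive fraction of the ball of radius $C\varepsilon$ about $Z$.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $A$ be a measurable set of split configurations, of positive measure, on which $N_T$ is constant. Then \eqref{main} fails on a set of positive measure. If $A$ is open, or is the set of configurations in general position in an open set, then \eqref{main} fails on a nonempty set of the same kind.
\end{corollary}
\begin{proof}
Let $N$ be the value of $N_T$ on $A$. Then $J\in N$ by (S1), and $T\notin N$ by Lemma \ref{lem:generic}. Choose a density point $Z\in A$. Applying one map $w\mapsto\lambda w+b$ to all configurations in $A$, we may assume that $Z$ is split by $K$. By \eqref{local}, $E=E_N$ on $A$ near $Z$. By Proposition \ref{prop:mixed}, $A\cap\{E_N\ne0\}$ has positive measure in every neighborhood of $Z$. Since $\{E_N\ne0\}$ is open, all the assertions follow.
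\end{proof}

\subsection{Fixing the Nerve}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $U_0$ be a nonempty open set of split configurations, as provided by Lemma \ref{lem:split}. In each case we find a subset to which Corollary \ref{cor:transfer} applies.

\emph{Part (a).} The set $\{Z:I\in N(Z)\}$ is the projection of a $\sigma$-compact set of pairs $(Z,x)$, so it is measurable. As $N_T$ takes finitely many values, it is constant on a subset of $U_0$ of positive measure.

\emph{Part (b).} Let $K$ be strictly convex, so that all its boundary points are exposed. Suppose that $I\in N(Z)$ and $2\le|I|\le d+1$, and let $H$ be a witness. Move the sites not in $I$ slightly so that they lie outside $H$. Using Lemma \ref{lem:spread}, move the sites in $I$ slightly along $\partial H$, one after another, to regular points with affinely independent normals. By Lemma \ref{lem:persist}, $I$ belongs to the nerve throughout a neighborhood of the new configuration.

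Thus every nonempty open set of configurations has a nonempty open subset on which $I$ is always a face or never a face. Applying this to each proper subset of $T$ in turn, we obtain a nonempty open $U_1\subseteq U_0$ on which $N_T\setminus\{T\}$ is constant. Take for $A$ the configurations in $U_1$ that are in general position.

\emph{Part (c).} It suffices to choose $U_0$ with the following property:
\begin{equation}\label{usc}
\text{if }Z^k\to Z\in U_0\text{ and }I\in N_T(Z^k)\text{ for all }k,\text{ then }I\in N_T(Z).
\end{equation}
Indeed, \eqref{usc} gives $N_T(Z')\subseteq N_T(Z)$ for $Z'$ near $Z$. So $N_T$ is constant on an open neighborhood $A$ of any $Z\in U_0$ that minimizes $|N_T(Z)|$.

Suppose first that $m\ge m_0(d):=d+2+q(d)$. In Lemma \ref{lem:split}, take the remaining sites to be guards from Lemma \ref{lem:guards}, with $S$ a neighborhood of $\{z_0,\dots,z_{d+1}\}$. If $U_0$ is small enough, all witnesses of subsets of $T$ have ratio less than $s$ throughout $U_0$. Lemma \ref{lem:closed} gives \eqref{usc}.

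Suppose instead that $K$ is smooth. Shrink $U_0$ so that no $d+1$ sites lie in a hyperplane. In \eqref{usc}, let $x_k+r_kK$ be witnesses of $I$. By Lemma \ref{lem:closed} we may assume $r_k\to\infty$, and after passing to a subsequence, $-x_k/r_k\to y\in\partial K$. For $i\in I$ and every $j$, the mean value theorem gives
\[
0\le p(z_j^k-x_k)-p(z_i^k-x_k)\longrightarrow\ip{n(y)}{z_j-z_i}.
\]
Hence $I$ is contained in the index set $I'$ of a facet of $\conv Z$, and $|I'|=d$.

We construct a witness of $I'$. Let $b$ be the centroid of that facet and $\nu$ its inner unit normal. For $\delta>0$, Lemma \ref{lem:infinity} gives a homothet $H$ circumscribed about $b+\delta\nu$ and the sites of $I'$. Its outer unit normal $u$ at $b+\delta\nu$ satisfies
\[
\ip{u}{z_i-b}\le\delta\ip{u}{\nu}\qquad(i\in I').
\]
The left sides sum to zero. So $\ip{u}{\nu}\ge0$, and each left side is $O(\delta)$. The vectors $z_i-b$ span $\nu^\perp$, and hence $u\to\nu$ as $\delta\to0$. For $j\notin I'$ it follows that $\ip{u}{z_j-b-\delta\nu}\to\ip{\nu}{z_j-b}>0$, so $z_j\notin H$ for small $\delta$. Thus $H$ is a witness of $I'$ and of $I$, which proves \eqref{usc}.

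\emph{Sharpness.} Let $K$ be smooth and let the sites be affinely independent. Extend them to $d+1$ affinely independent points and apply Lemma \ref{lem:infinity}. The resulting homothet is a witness of every index set, so \eqref{main} is the ordinary inclusion-exclusion formula.
\end{proof}

Theorem \ref{thm1} follows from Propositions \ref{prop:pos} and \ref{prop:plane} and Theorem \ref{thm2}(a).

\appendix

\section{Proofs of Lemmas \ref{lem:generic} and \ref{lem:spread}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
The $k$-tuples that have a circumscribed homothet form the image of
\[
\Phi:\R^d\times(0,\infty)\times(\partial K)^k\to(\R^d)^k,\qquad\Phi(x,r,w_1,\dots,w_k)=(x+rw_i)_{i=1}^k .
\]
Cover $\partial K$ by finitely many graphs of convex functions. In these charts $\Phi$ is locally Lipschitz, and its domain has dimension $kd+(d+1-k)$. For $k=d+2$ this is less than $kd$, so the image is a null set.

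For $k=d+1$ the dimensions agree. By (F2), the parameters for which some $w_i$ is not regular form a null set, and so does their image. At every other parameter $\Phi$ is differentiable. If the normals $n(w_i)$ are affinely dependent, there is $(\xi,\rho)\ne(0,0)$ with $\ip{n(w_i)}{\xi}+\rho=0$ for all $i$. Since $\ip{n(w_i)}{w_i}=1$, the vector $\eta_i=-(\xi+\rho w_i)/r$ is tangent to $\partial K$ at $w_i$. Then $(\xi,\rho,\eta_1,\dots,\eta_k)$ lies in the kernel of the derivative of $\Phi$. By the area formula for Lipschitz maps, the set on which the Jacobian vanishes has null image.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $y\in W$ be the exposed point, and suppose that a hyperplane $\Pi$ contains all these normals. By (F2), $G(w)\subset\Pi$ for every $w\in W$. Choose $a\in G(y)$ such that $\ip{a}{\cdot}$ attains its maximum over $K$ only at $y$. By compactness, every $a'\in\partial L$ near $a$ attains its maximum over $K$ at a point of $W$, and so $a'\in\Pi$. Thus $\Pi\cap L$ is a facet of $L$ with $a$ in its relative interior, which forces $G(y)=\Pi\cap L$. In particular $y$ is not regular, so $K$ is not smooth. For a regular $w\in W$ we have $n(w)\in G(y)$, so $[y,w]\subset\partial K$ and $K$ is not strictly convex.
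\end{proof}

\section{Proof of Lemma \ref{lem:extreme}}\label{app:B}

Call a flat \emph{saturated} if it contains every segment of $\partial C$ whose relative interior it meets. Strict separation is an open condition, so by (F3) and the hypothesis, every hyperplane spanned by extreme points is saturated. Intersections of saturated flats are saturated. An affinely independent set of extreme points extends to an affine basis of $\R^d$ consisting of extreme points. Hence every flat spanned by extreme points is saturated.

A boundary point that is not extreme lies in the relative interior of a segment of $\partial C$. This has two consequences. If $o\in C$ is not extreme and $\{o\}$ is saturated, then $o\in\Int C$. Also, a saturated line through an interior point meets $\partial C$ in two extreme points.

For $o\in\Int C$ and $e\in\partial C$, let $\sigma_o(e)$ be the second point in which the line through $e$ and $o$ meets $\partial C$. Call $o$ a \emph{hub} if $\sigma_o$ maps extreme points to extreme points.

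\begin{lemma}\label{lem:hub}
Let $A$ and $B$ be disjoint sets of extreme points with $\aff A\cap\aff B=\{o\}$ and $o\in\conv A\cap\conv B$. Then $o$ is a hub.
\end{lemma}
\begin{proof}
The point $o$ is not extreme, since otherwise it would lie in $A\cap B$. As $\{o\}$ is saturated, $o\in\Int C$. Take $o$ as the origin, and call an extreme point $e$ \emph{paired} if $\sigma_o(e)$ is extreme.

Pick $a\in A$ and $b\in B$; they are linearly independent. The line $\R a=\aff A\cap\aff(B\cup\{a\})$ is saturated, so $a$ is paired. In the same way $b$ is paired.

If $f,g$ are linearly independent paired points and $e\notin\lin(f,g)$ is extreme, then the line
\[
\R e=\aff\{f,\sigma_o(f),e\}\cap\aff\{g,\sigma_o(g),e\}
\]
is saturated, so $e$ is paired. Since $d\ge3$, there is an extreme point $c\notin\lin(a,b)$, and it is therefore paired. Every extreme point lies outside one of the planes $\lin(a,b)$, $\lin(a,c)$, $\lin(b,c)$, so every extreme point is paired.
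\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extreme}]
Assume that $C$ is not a simplex. Then its extreme points are affinely dependent. The Radon partition of a minimal dependent set satisfies the hypotheses of Lemma \ref{lem:hub}, so a hub exists. Take it as the origin, and write $\sigma=\sigma_0$. The linear span of a set of extreme points is the affine hull of those points and their images under $\sigma$, so it is saturated.

Since $C$ is not strictly convex, some proper face contains two distinct extreme points $e_1,e_2$. Then $[e_1,e_2]\subset\partial C$, and $P=\lin(e_1,e_2)$ is a plane.

\emph{Step 1: every hub lies in $P$.} Let $v\notin P$ be a hub. The extreme points $\sigma_v(e_1)$ and $\sigma_v(\sigma(e_2))$ are positive multiples of $v-\alpha e_1$ and $v+\beta e_2$, for some $\alpha,\beta>0$. Their span is saturated, and it meets $P$ exactly in the line $\R(\alpha e_1+\beta e_2)$. So it meets the relative interior of $[e_1,e_2]$ without containing that segment, a contradiction.

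\emph{Step 2: every extreme point lies on an axis.} Extend $e_1,e_2$ to a basis $e_1,\dots,e_d$ of extreme points, and call the lines $\R e_i$ the axes. Let $e$ be an extreme point on no axis. Then
\[
e=\sum_{i\in I}\gamma_ie_i',\qquad |I|\ge2,\quad\gamma_i>0,\quad e_i'\in\{e_i,\sigma(e_i)\}.
\]
Put $v=e/\sum_{i\in I}\gamma_i$, $A=\{e_i':i\in I\}$ and $B=\{e,\sigma(e)\}$. Then $\aff A\cap\aff B=\{v\}$ and $v\in\conv A$. Also $v\in C\cap\R e=\conv B$. By Lemma \ref{lem:hub}, $v$ is a hub. By Step 1, $v\in P$, and so $e\in P$.

We have shown that every extreme point off the axes lies in $P$ and yields a hub $v\in P\setminus\{0\}$. But for such a hub, the extreme point $\sigma_v(e_3)=(1+\tau)v-\tau e_3$, where $\tau>0$, lies neither on an axis nor in $P$. Hence there is no extreme point off the axes. The extreme points of $C$ are therefore the $e_i$ and $\sigma(e_i)$, which is \eqref{cross}.
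\end{proof}

\end{document}
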